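\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}^3}
\newcommand{\lh}{\mathcal{H}^1}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cu}{\mathcal{C}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{HARMONIC FORMS, SYSTOLES AND THE THURSTON NORM OF CUSPED HYPERBOLIC $3$-MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

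\begin{document}
\maketitle

\begin{abstract}
We show that the squared $L^2$-norm of an $L^2$ harmonic $1$-form on a closed or cusped hyperbolic $3$-manifold $M$ equals an explicit sum over short geodesics, up to an error of at most $Ce^{-\sys(M)/2}$ times its squared Thurston norm, where $C$ is absolute. Hence the ratio of the two norms is at most $C\sqrt{\log\coth(\sys(M)/4)}$. This removes the dependence on the cusps from an inequality of Han, has the optimal order for small systole, and decays exponentially for large systole. A version of the formula holds for classes of infinite $L^2$-norm. We also show that the decay is no faster than exponential, and that a better exponent would improve the leading constant in the area bound for systoles of hyperbolic surfaces.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation and previous results}
Throughout, $M=\Gamma\backslash\Hy$ is a connected, oriented, complete hyperbolic $3$-manifold of finite volume. It is called cusped if it is not compact. The systole $\sys(M)$ is the least length of a closed geodesic. We write $\lh$ for the space of $L^2$ harmonic $1$-forms. By \cite{Zu,MP}, the map $\lh\to H^1(M;\R)$ is injective, and its image consists of the classes which vanish on all cusps. So $\lh$ carries a geometric norm $\|\cdot\|_{L^2}$ and a topological one, the Thurston norm $\|\cdot\|_{Th}$.

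Motivated by torsion growth in homology, Bergeron, \c{S}eng\"un and Venkatesh \cite{BSV} compared the two norms on the finite covers of a fixed closed manifold. Brock and Dunfield made the comparison uniform.

\begin{theorem}[{\cite[Theorem 1.2]{BD}}]
If $M$ is closed, then on $H^1(M;\R)$
\begin{equation}\label{eq:BD}
\frac{\pi}{\sqrt{\vol(M)}}\|\cdot\|_{Th}\le\|\cdot\|_{L^2}\le\frac{10\pi}{\sqrt{\inj(M)}}\|\cdot\|_{Th}.
\end{equation}
\end{theorem}

Han extended both inequalities to the noncompact case.

\begin{theorem}[\cite{Han}]
If $M$ is cusped and $d$ is the largest diameter of a torus bounding a maximal cusp, then on $\lh$
\begin{equation}\label{eq:Han}
\frac{\pi}{\sqrt{\vol(M)}}\|\cdot\|_{Th}\le\|\cdot\|_{L^2}\le\max\Bigl\{\frac{10\pi\sqrt2}{\sqrt{\sys(M)}},\,4.86\pi\sqrt{1+\frac{d^2}{2}}\Bigr\}\|\cdot\|_{Th}.
\end{equation}
\end{theorem}

Finite covers show that the left-hand inequalities have the right order \cite[Theorem 1.3]{BD}. This paper concerns the right-hand ones. Brock and Dunfield found closed manifolds on which the ratio of the norms grows like $\sqrt{\log(1/\inj(M))}$, and suspected that this is the worst case. Han \cite{Han2} confirmed this for closed manifolds of volume at most $V$, with a constant depending on $V$. Rudd \cite{Ru} proved upper bounds on the thick part for classes outside $\lh$, with constants depending on the cusped manifold. For large systole, \eqref{eq:BD} decays like $\sys(M)^{-1/2}$, while \eqref{eq:Han} does not decay at all.

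\subsection{A glimpse at the method}
The proofs of \eqref{eq:BD} and \eqref{eq:Han} write $\|\alpha\|^2_{L^2}=\int_S*\alpha$ for a minimal surface $S$ dual to the harmonic form $\alpha$, and bound the integrand by its supremum. We keep the first step, but take into account where the area of $S$ lies. There are three issues.
\begin{enumerate}
\item At depth $t$ in the thin part, $|\alpha|$ can grow like $e^t$. We subtract an explicit model form, and show that the remainder grows at most like $e^{t/2}$, whatever the shape of the tube or cusp. This suffices, because the area of $S$ decays like $e^{-t}$.
\item The sharp mean value inequality on a ball of radius $\rho$ gains only a factor $\rho^{-1/2}$. We use it on balls of fixed size instead. The gain comes from the monotonicity formula, which allows such a ball to hold only an exponentially small share of the area of $S$.
\item In a cusped manifold, a ball of radius $\sys(M)/2$ need not embed, even if it is centered in the thick part. We use traces to show that its multiplicity is bounded on average over $S$.
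\end{enumerate}

\subsection{Main theorem}
For $\phi\in H^1(M;\R)$ put
\[
G(\phi)=\pi\sum_{\ell(\gamma)<1/10}\frac{\phi(\gamma)^2}{\ell(\gamma)}\log\frac1{\ell(\gamma)},
\]
where $\gamma$ runs over primitive unoriented closed geodesics and $\ell$ denotes length. The letter $C$ always stands for an absolute constant, whose value may vary and which we do not compute.

\begin{theorem}\label{main}
For every closed or cusped $M$ and every $\phi\in\lh$,
\begin{equation}\label{eq:formula}
\Bigl|\,\|\phi\|_{L^2}^2-G(\phi)\Bigr|\le Ce^{-\sys(M)/2}\,\|\phi\|_{Th}^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:main}
\|\phi\|_{L^2}\le C\sqrt{\log\coth\frac{\sys(M)}4}\;\|\phi\|_{Th}.
\end{equation}
\end{theorem}

Neither the volume nor the cusps appear in \eqref{eq:main}. The coefficient has order $\sqrt{\log(1/\sys(M))}$ for small systole, and order $e^{-\sys(M)/4}$ for large systole. Formula \eqref{eq:formula} says more: it determines the ratio of the two norms of each class up to a bounded additive error. It also gives explicit leading constants, and a bound for integral classes in which no geometric invariant occurs.

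\begin{cor}\label{cor}
Let $M$ be closed or cusped and let $0\ne\phi\in\lh$.
\begin{enumerate}
\item[(a)] If $\sys(M)\le1$, then $\displaystyle\|\phi\|_{L^2}^2\le\Bigl(\frac{4\pi^2}{\sqrt3}\log\frac1{\sys(M)}+C\Bigr)\|\phi\|_{Th}^2$.
\item[(b)] If $\phi$ is integral, then $\displaystyle\|\phi\|_{L^2}^2\le\Bigl(\frac{8\pi^2}{\sqrt3}\log\|\phi\|_{Th}+C\Bigr)\|\phi\|_{Th}^2$.
\item[(c)] If $\Gamma$ is a torsion-free principal congruence subgroup of a Bianchi group, and its level has norm $N$, then $\|\phi\|_{L^2}\le CN^{-1/2}\|\phi\|_{Th}$.
\end{enumerate}
\end{cor}

For closed manifolds, the exponential decay comes with a small explicit constant.

\begin{prop}\label{closed}
If $M$ is closed and $\sys(M)\ge3$, then $\displaystyle\|\cdot\|_{L^2}\le\frac{1.67}{\sinh(\sys(M)/4)}\|\cdot\|_{Th}$.
\end{prop}

\subsection{Classes of infinite \texorpdfstring{$L^2$}{L2}-norm}
The restriction to $\lh$ can be removed. Every $\phi\in H^1(M;\R)$ has a canonical harmonic representative $\alpha$ (Lemma \ref{hodge}). Let $P(\phi)$ be the sum, over the cusps, of the squared harmonic norm of the restriction of $\phi$ to a flat cross-section. By conformal invariance this does not depend on the cross-sections, and it vanishes exactly on $\lh$. Let $M_\tau$ be obtained from $M$ by cutting off each cusp at depth $\tau$ in the thin part.

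\begin{theorem}\label{all}
For every closed or cusped $M$, every $\phi\in H^1(M;\R)$ and every $\tau\ge0$,
\[
\Bigl|\int_{M_\tau}|\alpha|^2-\tau P(\phi)-G(\phi)\Bigr|\le Ce^{-\sys(M)/2}\,\|\phi\|_{Th}^2 .
\]
\end{theorem}

This contains \eqref{eq:formula}. It also makes precise the lower bound in \cite{Han} on the growth of the norm of a class outside $\lh$.

\subsection{Sharpness and the connection with systoles of surfaces}
The best coefficient that depends only on a lower bound for the systole is
\[
F(s)=\sup\Bigl\{\frac{\|\phi\|_{L^2}}{\|\phi\|_{Th}}: M\text{ cusped},\ \sys(M)\ge s,\ 0\ne\phi\in\lh\Bigr\}.
\]

\begin{theorem}\label{sharp}
If some closed orientable hyperbolic surface of genus $g$ has systole greater than $s$, then
\begin{equation}\label{eq:transfer}
F(s)^2\ge\frac{\pi}{2g-2}.
\end{equation}
Furthermore,
\begin{align*}
C^{-1}\sqrt{\log(1/s)}&\le F(s)\le C\sqrt{\log(1/s)} &&\text{for } s\le1/2,\\
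C^{-1}e^{-3s/8}&\le F(s)\le Ce^{-s/4} &&\text{for } s\ge1/2.
\end{align*}
\end{theorem}

Thus \eqref{eq:main} is optimal up to a constant factor when the systole is bounded above, and the true decay is exponential. We do not determine the exponent, which lies between $1/4$ and $3/8$. By \eqref{eq:transfer}, a bound $F(s)=O(e^{-cs})$ implies that closed hyperbolic surfaces of genus $g$ have systole at most $\frac1{2c}\log g+O(1)$. Our exponent gives exactly the classical area bound $2\log g+O(1)$, so it cannot be improved without improving the leading constant of that bound. The exponent $3/8$ comes from the surfaces of Buser and Sarnak \cite{BS}.

\section{Harmonic Forms and the Thin Part}
\subsection{Basic definitions}
We write $X\lesssim Y$ for $X\le CY$. Until Section \ref{sec:sharp}, $s=\sys(M)$. A tilde denotes a lift of a point, or the full preimage of a surface, in $\Hy$. Balls are open.

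The Thurston norm of an integral class is the least value of $\sum\max\{0,-\chi(S_i)\}$ over the properly embedded dual surfaces, with components $S_i$, in the compact core of $M$. It extends to a norm on $H^1(M;\R)$ \cite{ThN}.

We use the mean value inequality of \cite[Section 4]{BD}: a harmonic function $f$ on $\Hy$ satisfies
\begin{equation}\label{eq:mean}
|df_p|^2\le\frac1{\nu(\rho)}\int_{B(p,\rho)}|df|^2,\qquad \nu(\rho)=6\pi\Bigl(\coth\rho-\frac{\rho}{\sinh^2\rho}\Bigr)(\rho\coth\rho-1).
\end{equation}

We also need some facts on a planar lattice $\Lambda$ with covolume $A$ and shortest vector of length $w$. First, $w^2\le 2A/\sqrt3$. Second, $\Lambda$ lies on parallel lines at distance $A/w$ from each other, with spacing $w$ on each line. So a disc $D$ of radius $\rho$ satisfies
\begin{equation}\label{eq:lattice}
\#(\Lambda\cap D)\le\Bigl(1+\frac{2\rho}w\Bigr)\Bigl(1+\frac{2\rho w}A\Bigr)\lesssim1+\frac\rho w+\frac{\rho^2}A .
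\end{equation}
Third, the dual lattice is a rotation of $\Lambda/A$, so the first positive eigenvalue of $\R^2/\Lambda$ is $(2\pi w/A)^2$.

The number $\mu=0.1$ is a Margulis constant \cite{Me}. The thin part $\{\inj<\mu/2\}$ is a disjoint union of cusps and tubes, and the radius of such a tube tends to infinity, uniformly, as its core length tends to zero \cite{Me,FPS}. Fix an absolute $\epsilon_0\in(0,1/10)$ such that the radius is at least $10$ whenever the core is shorter than $\epsilon_0$. Let $\U$ consist of the cusps of the thin part and of its tubes with core shorter than $\epsilon_0$. Outside $\bigcup\U$ the injectivity radius is at least $\epsilon_0/2$.

The \emph{depth} $t$ is the distance to $M\setminus\bigcup\U$. On a cusp, and on a tube of radius $R$, the metric is respectively
\[
dt^2+e^{-2t}(dx_1^2+dx_2^2),\qquad dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,du^2\quad(r=R-t).
\]
We set $R=\infty$ for a cusp. The manifold $M_\tau$ is $M$ with the part $t>\tau$ of each cusp removed.

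In a given $U\in\U$, let $T_t$ be the flat torus at depth $t$, with systole $w(t)$ and area $A(t)$. A closed geodesic of $T_0$ is either essential in $M$ or a multiple of a meridian, so $w(0)\ge\mu$. The form of the metric then gives
\begin{equation}\label{eq:tori}
w(t)\gtrsim e^{-t},\qquad A(t)\gtrsim e^{-2t}\qquad(0\le t\le R-1).
\end{equation}

\subsection{Hodge theory and the reduced form}
Fix $\phi\in H^1(M;\R)$. Its restriction to $U\in\U$ is represented by a \emph{model form} $\omega_U$. On a cusp this is a linear combination of $dx_1$ and $dx_2$ with constant coefficients. On a tube with core $\gamma$ it is $\phi(\gamma)\ell(\gamma)^{-1}du$. In both cases $\omega_U$ is closed and coclosed, and its dual vector field is tangent to each $T_t$ and parallel on it. Direct integration gives
\begin{equation}\label{eq:model}
\sum_{\text{cusps}}\int_{U\cap M_\tau}|\omega_U|^2=\tau P(\phi),\qquad
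\int_U|\omega_U|^2=2\pi\frac{\phi(\gamma)^2}{\ell(\gamma)}\log\cosh R\quad\text{for a tube}.
\end{equation}
For tubes, the orthogonal decomposition in the next lemma is also used in \cite{Han2}.

\begin{lem}\label{hodge}
The class $\phi$ has a unique closed and coclosed representative $\alpha$ such that $\alpha-\omega_U\in L^2(U)$ for all $U\in\U$. It depends linearly on $\phi$, and is the $L^2$ harmonic representative if $\phi\in\lh$. On $U$ we have $\alpha=\omega_U+df_U$, where $f_U$ is harmonic and
\begin{equation}\label{eq:orth}
\int_{T_t}\partial_tf_U=0,\qquad\int_{T_t}\langle df_U,\omega_U\rangle=0 .
\end{equation}
In a cusp, $df_U$ and its derivatives decay exponentially in $z=e^t$.
\end{lem}

\begin{proof}
Choose a closed representative $\alpha_0$ equal to $\omega_U$ on every cusp. The function $d^*\alpha_0$ has compact support, and its integral is zero since $\omega_U$ has no flux through $T_t$. As $0$ is isolated in the spectrum of the Laplacian on functions, there is a smooth $v$ with $v,dv\in L^2$ and $d^*dv=d^*\alpha_0$. Put $\alpha=\alpha_0-dv$. Two solutions differ by an exact element of $\lh$, which is zero. Linearity follows.

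On $U$ the form $\alpha-\omega_U$ is exact and coclosed, which gives $f_U$. In a cusp, the zeroth Fourier coefficient of $f_U$ is a combination of $1$ and $z^2$. The coefficient of frequency $\xi\neq0$ is a combination of $zK_1(|\xi|z)$ and $zI_1(|\xi|z)$, with $K_1,I_1$ the modified Bessel functions. Finite energy excludes $z^2$ and $zI_1$, which proves the decay. The first identity in \eqref{eq:orth} now follows from the divergence theorem in $U$, and the second from the divergence theorem in $T_t$.
\end{proof}

\begin{defi}
Fix a smooth $h:\R\to[0,1]$ which is $0$ on $(-\infty,4]$ and $1$ on $[5,\infty)$. The reduced form of $\phi$ is
\[
\beta=\alpha-\sum_{U\in\U}h(t)\,\omega_U .
\]
\end{defi}

Although $\beta$ need not be closed, it is coclosed, because $\langle dt,\omega_U\rangle=0$. By \eqref{eq:orth} and the inequality $(1-h)^2\le1-h$,
\begin{equation}\label{eq:beta}
\|\beta\|_{L^2}^2=\int_{M\setminus\bigcup\U}|\alpha|^2+\sum_U\int_U\bigl(|df_U|^2+(1-h)^2|\omega_U|^2\bigr)\le\int_M\alpha\wedge*\beta .
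\end{equation}

\subsection{A pointwise bound independent of the shape of the thin part}
Deep in the thin part, a unit ball of $\Hy$ can cover its image about $e^{2t}$ times. This happens only when the tori have a large first eigenvalue, and then little energy is left at that depth. The next proof balances the two effects.

\begin{prop}\label{pointwise}
Everywhere on $M$ we have $|\beta|\lesssim e^{t/2}\|\beta\|_{L^2}$.
\end{prop}

\begin{proof}
Let $x$ have depth $t$, and let $B=B(\tilde x,1)$. If $t\le3$, then $\beta=\alpha$ on the image of $B$. Moreover $B$ lies in a ball of radius $4$ about a point of injectivity radius at least $\epsilon_0/2$. By packing, the projection $B\to M$ has bounded multiplicity, and \eqref{eq:mean} gives the claim.

Now let $x\in U$ and $t>3$. Write $f=f_U$, and let $E(\sigma)$ be the integral of $|df|^2$ over the part of $U$ of depth greater than $\sigma$. Choose $\sigma\in[t-3,t-2]$ with $\int_{T_\sigma}|df|^2\le E(0)$, and let $\bar f$ be the mean of $f$ on $T_\sigma$. Green's formula, \eqref{eq:orth} and the Poincar\'e inequality on $T_\sigma$ give
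\begin{equation}\label{eq:energy}
E(\sigma)=\Bigl|\int_{T_\sigma}(f-\bar f)\,\partial_tf\Bigr|\le\frac{A(\sigma)}{2\pi w(\sigma)}\int_{T_\sigma}|df|^2\le\frac{A(\sigma)}{2\pi w(\sigma)}E(0).
\end{equation}

The ball $B$ projects into the part of $U$ of depth greater than $\sigma$. Suppose $p,gp\in B$ with $g\in\Gamma$. Then $g$ lies in the corresponding copy of $\pi_1U$, and we claim that it is represented by a loop of length $\lesssim1$ on $T_\sigma$. In a cusp this is clear, since $p$ is within distance $4$ of the lift of $T_\sigma$. In a tube, let $g$ translate by $u_0$ and rotate by $\theta_0\in[-\pi,\pi]$, and let $p$ be at distance $r$ from the axis. Then
\[
\cosh^2r\,\sinh^2\frac{u_0}2+\sinh^2r\,\sin^2\frac{\theta_0}2=\sinh^2\frac{\operatorname{dist}(p,gp)}2\le\sinh^21 .
\]
Hence $(|u_0|+|\theta_0|)e^r\lesssim1$. The radius of $T_\sigma$ is at most $r+4$, so the claim follows.

By \eqref{eq:lattice}, the multiplicity of $B\to M$ is therefore $\lesssim1+1/w(\sigma)+1/A(\sigma)$. The lifts of $\alpha$ and $\omega_U$ are defined on all of $\Hy$, so \eqref{eq:mean} applies to $f$. With \eqref{eq:energy} and \eqref{eq:tori} it gives
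\[
|df_x|^2\lesssim\Bigl(1+\frac1{w(\sigma)}+\frac1{A(\sigma)}\Bigr)E(\sigma)\lesssim\Bigl(1+\frac1{w(\sigma)}\Bigr)E(0)\lesssim e^t\|\beta\|_{L^2}^2 .
\]

It remains to bound $\beta-df=(1-h)\omega_U$, which is supported at depth at most $5$. There $|\omega_U|$ is comparable to its values at depth less than $1$. The latter region has volume $\gtrsim1$ by \eqref{eq:tori}, so $|(1-h)\omega_U|\lesssim\|\beta\|_{L^2}$ by \eqref{eq:beta}.
\end{proof}

\section{Minimal Surfaces and the Distribution of Their Area}
In this section $\phi$ is a nonzero integral class, not necessarily in $\lh$.

\subsection{The least area representative}
\begin{lem}\label{surface}
There is a properly embedded oriented minimal surface $S\subset M$, with positive integer multiplicities on its components, such that $\area(S)\le2\pi\|\phi\|_{Th}$ and
\begin{equation}\label{eq:dual}
\int_S\eta=\int_M\alpha\wedge\eta
\end{equation}
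for every compactly supported closed $2$-form $\eta$. Moreover,
\begin{equation}\label{eq:flux}
\|\beta\|_{L^2}^2\le\int_S|\beta| .
\end{equation}
\end{lem}

Here and below, areas and integrals over $S$ are counted with multiplicity.

\begin{proof}
Take a norm-minimizing surface whose components are incompressible, boundary-incompressible and of negative Euler characteristic. Each component is properly homotopic to a pleated surface, which has area $2\pi|\chi|$ \cite[Chapter 8]{ThG}, \cite[Section 2]{La}. So some locally integral $2$-cycle of mass at most $2\pi\|\phi\|_{Th}$ satisfies \eqref{eq:dual}. This condition passes to weak limits, so by the compactness theorem there is such a cycle $S$ of least mass. The condition is also unaffected by adding the boundary of a compactly supported current. Thus $S$ is locally mass minimizing, and hence is a smooth embedded minimal surface with multiplicities \cite[4.2.17, 5.4.15]{Fe}.

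In the part $t>5$ of a cusp, $*\beta=*df_U$ is closed and decays exponentially in $z$. Integrating along vertical rays from infinity gives a primitive $\zeta$ with the same decay. The forms $*\beta-d(h(t-n)\zeta)$, with one correction for each cusp, are closed and compactly supported, and they converge uniformly to $*\beta$ as $n\to\infty$. Since $S$ has finite area and $|\alpha|=O(e^t)$ is integrable, \eqref{eq:dual} holds for $\eta=*\beta$. Now \eqref{eq:flux} follows from \eqref{eq:beta}.
\end{proof}

We fix $S$ and put $a=\area(S)$.

\begin{lem}\label{mono}
\begin{enumerate}
\item[(a)] For $p\in\Hy$, the ratio $\area(\tilde S\cap B(p,\rho))/(\cosh\rho-1)$ is nondecreasing in $\rho$.
\item[(b)] Let $V$ be any embedded open horoball cusp neighborhood or tube. The part of $S\cap V$ at distance more than $t$ from $\partial V$ has area at most $e^{-t}\area(S\cap V)$.
\end{enumerate}
\end{lem}

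\begin{proof}
Part (a) is Anderson's monotonicity formula \cite{An}. Part (b) is proved by the same method. In this proof $t$ is the distance to $\partial V$. Let $X=-\nabla t$ in a cusp, and $X=\tanh r\,\partial_r$ in a tube. The tensor $\nabla X$ is symmetric, with eigenvalues $(0,1,1)$ or $(\cosh^{-2}r,\tanh^2r,1)$. Any two of these add up to at least $1$. Hence $\dv_SX\ge1$, while $|X|\le1$.

Let $\psi$ satisfy $\psi(0)=0$, with $\psi'\ge0$ smooth and compactly supported in the interior of the range of $t$. Minimality gives
\[
0=\int_S\dv_S(\psi(t)X)\ge\int_S\bigl(\psi(t)-\psi'(t)\bigr).
\]
In a cusp the equality is justified by a cutoff at infinity, since $S$ has finite area. Let $v(t)$ be the area to be estimated. The inequality reads $\int\psi'v\,dt\le-\int\psi'\,dv$, so $v+v'\le0$ in the sense of distributions. Thus $e^tv(t)$ is nonincreasing.
\end{proof}

The first inequality below is a form of the lower bound for the Thurston norm in \cite{Han2}.

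\begin{lem}\label{tubes}
If closed geodesics $\gamma$ have disjoint embedded tubes of radii $R_\gamma$, then
\begin{equation}\label{eq:tubes}
\sum_\gamma|\phi(\gamma)|(\cosh R_\gamma-1)\le\|\phi\|_{Th}.
\end{equation}
If $G(\phi)\ne0$ and $\ell_\phi$ is the least length of a closed geodesic with $\phi(\gamma)\ne0$, then
\begin{equation}\label{eq:G}
\sum_{\ell(\gamma)<1/10}\frac{\phi(\gamma)^2}{\ell(\gamma)}\lesssim\|\phi\|_{Th}^2,\qquad
G(\phi)\le\Bigl(\frac{4\pi^2}{\sqrt3}\log\frac1{\ell_\phi}+C\Bigr)\|\phi\|_{Th}^2 .
\end{equation}
These statements also hold for real classes.
\end{lem}

\begin{proof}
In each tube, the form $\eta=\psi(r)\sinh r\,dr\wedge d\theta$, with a cutoff $0\le\psi\le1$, is closed and has pointwise norm at most $1$. Apply \eqref{eq:dual} and let $\psi\to1$. This shows that $S$ has area at least $2\pi|\phi(\gamma)|(\cosh R_\gamma-1)$ in the tube. Summing gives \eqref{eq:tubes}, which extends to real classes by homogeneity and continuity.

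By Meyerhoff \cite{Me}, the primitive geodesics of length $\ell<0.107$ have disjoint embedded tubes of radii $\rho(\ell)>0$, where
\[
\cosh^2\rho(\ell)=\frac12\Bigl(\frac{\sqrt{1-2\kappa}}{\kappa}+1\Bigr),\qquad\kappa=\cosh\sqrt{4\pi\ell/\sqrt3}-1 .
\]
Thus $\cosh^2\rho(\ell)=\sqrt3/(4\pi\ell)+O(1)$, and for $\ell<1/10$
\[
\frac1\ell\le\Bigl(\frac{4\pi}{\sqrt3}+C\sqrt\ell\Bigr)(\cosh\rho(\ell)-1)^2 .
\]
By \eqref{eq:tubes}, $\sum\phi(\gamma)^2(\cosh\rho(\ell(\gamma))-1)^2\le\|\phi\|_{Th}^2$. Since $\sqrt\ell\log(1/\ell)$ is bounded, \eqref{eq:G} follows.
\end{proof}

\subsection{Cusps of manifolds with large systole}\label{sec:large}
In this subsection and the next we assume $s\ge10$, so that $\U$ contains no tubes. Put $W=\frac12e^{s/4}$. Since $\Gamma$ has no elliptic elements, every matrix $g\in SL_2(\mathbb C)$ representing an element of $\Gamma$ satisfies
\begin{equation}\label{eq:gap}
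\tr g=\pm2\qquad\text{or}\qquad|\tr g|\ge2\sinh(s/2)\ge3W^2 .
\end{equation}

At each parabolic fixed point, call an open horoball \emph{standard} if the shortest translation in its stabilizer has Euclidean length $W$ on its boundary. Let $\Cu_j$ be the images in $M$ of the standard horoballs, one for each cusp. In the upper half-space model in which a standard horoball over $\Cu_j$ is $\{z>1\}$, let $\Lambda_j$ be the lattice of translations and $A_j$ its covolume. Let $z_j(x)$ be the greatest height of a lift of $x\in M$ in this model. Then $\log z_j$ is $1$-Lipschitz and $\Cu_j=\{z_j>1\}$. The corresponding member of $\U$ is $\{z_j>W'\}$, where
\begin{equation}\label{eq:Wprime}
W'=\frac{W}{2\sinh(\mu/2)}\in[9W,10W].
\end{equation}

The next lemma uses traces in the manner of the systole estimates of Adams and Reid \cite{AR}.

\begin{lem}\label{cusps}
The $\Cu_j$ are embedded and pairwise disjoint. For each $j$, the cusp neighborhood $\{z_j>b_j\}$ is also embedded, where $b_j=A_j/W^3$.
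\end{lem}

\begin{proof}
Normalize two standard horoballs to be $\{z>1\}$ and a ball of Euclidean diameter $D$ based at $0$. Their shortest translations are
\[
p=\begin{pmatrix}1&\xi\\0&1\end{pmatrix},\qquad q=\begin{pmatrix}1&0\\\xi'&1\end{pmatrix},\qquad|\xi|=W,\quad|\xi'|=W/D .
\]
At least one of the traces $\tr(pq^{\pm1})=2\pm\xi\xi'$ is different from $\pm2$. By \eqref{eq:gap}, $W^2/D\ge3W^2-2\ge W^2$. So $D\le1$, and the horoballs are disjoint.

Now use the model for $\Cu_j$, and let $g\in\Gamma$ have lower left entry $c\ne0$. Composing $g$ with the translation by $\xi\in\Lambda_j$ gives trace $c(\xi-\xi_0)$, where $\xi_0=-\tr(g)/c$. Among the lattice lines parallel to a shortest vector, the one nearest to $\xi_0$ contains three lattice points with
\[
|\xi-\xi_0|\le\frac{A_j}{2W}+\frac{3W}2\le\frac{3A_j}W .
\]
The three traces are distinct, so one of them is not $\pm2$. By \eqref{eq:gap}, $|c|\ge1/b_j$. Hence $g$ maps $\{z>b_j\}$ to a ball of diameter $1/(|c|^2b_j)\le b_j$, which is disjoint from $\{z>b_j\}$.
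\end{proof}

Let $Z$ be the maximum of $1$ and all the $z_j$. Let $n(x,y)$ be the number of lifts of $y$ in $B(\tilde x,s/2)$.

\begin{lem}\label{count}
For all $x,y\in M$,
\[
n(x,y)\lesssim\sqrt{Z(x)Z(y)}+\sum_j\frac{W^2}{A_j}\,z_j(x)z_j(y)\bigl(\mathbf 1_{\Cu_j}(x)+\mathbf 1_{\Cu_j}(y)\bigr).
\]
\end{lem}

\begin{proof}
We may assume $n=n(x,y)>8$. Write the lifts as $g_1\tilde y,\dots,g_n\tilde y$ with $g_1=1$. For $i\ne k$ the element $g_i^{-1}g_k$ moves $\tilde y$ by less than $s$, so it is parabolic. Represent each $g_i$ by a matrix of trace $2$.

We claim that the $g_i$ have a common fixed point. Let $\langle\cdot,\cdot\rangle$ be the nondegenerate symmetric bilinear form on $2\times2$ complex matrices with $\langle g,g\rangle=2\det g$. On $SL_2(\mathbb C)$ it is given by $\langle g,g'\rangle=\tr(g^{-1}g')$, so $\langle g_i,g_k\rangle=\pm2$ for all $i,k$. Suppose that $g_2$ and $g_3$, say, have different fixed points. Conjugating them to upper and lower triangular form shows that $\langle g_2,g_3\rangle\ne2$. Hence the Gram matrix of $g_1,g_2,g_3$ is
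\[
\begin{pmatrix}2&2&2\\2&2&-2\\2&-2&2\end{pmatrix},
\]
which has determinant $-32$. The orthogonal projection of any $g_i$ to the span of these three matrices is determined by its inner products $(2,\pm2,\pm2)$ with them. Its component in the complementary non-isotropic line is then determined up to sign by $\langle g_i,g_i\rangle=2$. This gives $n\le8$, a contradiction.

The common fixed point belongs to some cusp $\Cu_j$. Move it to $\infty$, with standard horoball $\{z>1\}$. The $n$ lifts lie in one $\Lambda_j$-orbit, at a height $z'\le z_j(y)$, and $\tilde x$ has a height $z''\le z_j(x)$. By the distance formula, the horizontal Euclidean distance $\rho$ from $\tilde x$ to any of these lifts satisfies
\[
\rho^2\le2z'z''(\cosh(s/2)-1)\le4W^2z_j(x)z_j(y).
\]
So \eqref{eq:lattice} gives
\[
n\lesssim1+\sqrt{z_j(x)z_j(y)}+\frac{W^2}{A_j}z_j(x)z_j(y).
\]
If neither $x$ nor $y$ lies in $\Cu_j$, the last term is at most $2/\sqrt3$. The lemma follows.
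\end{proof}

\subsection{The average density of the surface}
Put $S'=S\setminus\bigcup\U$ and $m(x)=\area(\tilde S\cap B(\tilde x,2))$.

\begin{prop}\label{density}
If $s\ge10$, then $\displaystyle\int_{S'}m\lesssim e^{-s/2}a^2$ and $\area(S\setminus S')\lesssim e^{-s/4}a$.
\end{prop}

\begin{proof}
Let $a_j=\area(S\cap\Cu_j)$. By Lemmas \ref{cusps} and \ref{mono}(b), we have $\sum a_j\le a$ and
\begin{equation}\label{eq:tails}
\area(S\cap\{z_j>v\})\le\frac{a_j}v\quad(v\ge1),\qquad
\area(S\cap\{z_j>v\})\le a\min\Bigl\{1,\frac{b_j}v\Bigr\}\quad(v>0).
\end{equation}
The first bound with $v=W'$ proves the second assertion.

By Lemma \ref{mono}(a),
\[
m(x)\lesssim e^{-s/2}\area(\tilde S\cap B(\tilde x,s/2))=e^{-s/2}\int_Sn(x,y)\,dy .
\]
If $x\in S'$ and $n(x,y)>0$, then $Z(x)\le10W$ and $Z(y)\le10We^{s/2}\le e^s$, by \eqref{eq:Wprime}. So both points lie in $S''=S\cap\{Z\le e^s\}$, and it suffices to show that the integral of $n$ over $S''\times S''$ is $\lesssim a^2$.

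Integrate \eqref{eq:tails} in $v$, noting that $b_j\ge\sqrt3/(2W)\ge e^{-s}$. This gives
\[
\int_S\sqrt Z\le2a,\qquad\int_{S''\cap\Cu_j}z_j\le(1+s)a_j,\qquad\int_{S''}z_j\le(1+2s)b_ja .
\]
Since $W^2b_j/A_j=1/W$, Lemma \ref{count} yields
\[
\int_{S''}\int_{S''}n\lesssim a^2+\sum_j\frac{W^2}{A_j}\,s^2a_jb_ja\le\Bigl(1+\frac{s^2}W\Bigr)a^2\lesssim a^2 .\qedhere
\]
\end{proof}

\section{The Reduced Form, Main Theorem and the Proof}
\subsection{Bounding the reduced form by the Thurston norm}
\begin{prop}\label{reduced}
For every $\phi\in H^1(M;\R)$ we have $\|\beta\|_{L^2}\lesssim e^{-s/4}\|\phi\|_{Th}$.
\end{prop}

\begin{proof}
Since $\beta$ is linear in $\phi$, we may assume that $\phi$ is integral and nonzero. By Lemma \ref{surface} it is enough to prove
\begin{equation}\label{eq:goal}
\int_S|\beta|\lesssim e^{-s/4}a\,\|\beta\|_{L^2}.
\end{equation}
Proposition \ref{pointwise} and Lemma \ref{mono}(b) give, for each $U\in\U$,
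\begin{equation}\label{eq:thin}
\int_{S\cap U}|\beta|\lesssim\|\beta\|_{L^2}\int_{S\cap U}e^{t/2}\le2\|\beta\|_{L^2}\area(S\cap U).
\end{equation}
Outside $\bigcup\U$ we have $|\beta|\lesssim\|\beta\|_{L^2}$. This proves \eqref{eq:goal} when $s<10$.

Let $s\ge10$. The integral over $S\setminus S'$ satisfies the required bound by \eqref{eq:thin} and Proposition \ref{density}. For the rest, let $k(x,y)=k(y,x)$ be the number of lifts of $y$ in $B(\tilde x,1)$. For $x\in S'$ we have $\beta=\alpha$ on the image of this ball, so \eqref{eq:mean} gives
\[
|\beta_x|^2\lesssim\int_Mk(x,y)|\beta_y|^2\,dy .
\]
If $\tilde x\in B(\tilde y,1)$, then $m(x)\ge\area(\tilde S\cap B(\tilde y,1))$. Hence for every $y\in M$
\[
\int_S\frac{k(x,y)}{m(x)}\,dx=\int_{\tilde S\cap B(\tilde y,1)}\frac1m\le1 .
\]
It follows that $\int_{S'}|\beta|^2/m\lesssim\|\beta\|_{L^2}^2$. By the Cauchy--Schwarz inequality and Proposition \ref{density},
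\[
\int_{S'}|\beta|\le\Bigl(\int_{S'}m\Bigr)^{1/2}\Bigl(\int_{S'}\frac{|\beta|^2}m\Bigr)^{1/2}\lesssim e^{-s/4}a\,\|\beta\|_{L^2}.\qedhere
\]
\end{proof}

\subsection{Main theorem and the proof}
\begin{proof}[Proof of Theorems \ref{all} and \ref{main}]
By \eqref{eq:orth} and \eqref{eq:model},
\[
\int_{M_\tau}|\alpha|^2-\tau P(\phi)-\sum_{\text{tubes in }\U}\int_U|\omega_U|^2=\int_{M\setminus\bigcup\U}|\alpha|^2+\sum_{U\in\U}\int_{U\cap M_\tau}|df_U|^2 .
\]
By \eqref{eq:beta}, the right side lies between $0$ and $\|\beta\|^2_{L^2}$, and $\|\beta\|^2_{L^2}\lesssim e^{-s/2}\|\phi\|_{Th}^2$ by Proposition \ref{reduced}.

It remains to compare the sum over tubes with $G(\phi)$. Both vanish if $s\ge1/10$, so it suffices to bound their difference by $C\|\phi\|_{Th}^2$. By \eqref{eq:G}, the geodesics with $\epsilon_0\le\ell(\gamma)<1/10$ contribute $\lesssim\|\phi\|_{Th}^2$ to $G(\phi)$. Next consider a tube in $\U$ with radius $R$ and core $\gamma$ of length $\ell$. Put $Y=\ell\cosh^2R$. Then $2\pi Y\ge A(0)\gtrsim1$, so $|\log Y|\lesssim Y$. By \eqref{eq:model},
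\[
\Bigl|\int_U|\omega_U|^2-\pi\frac{\phi(\gamma)^2}\ell\log\frac1\ell\Bigr|=\pi\frac{\phi(\gamma)^2}\ell|\log Y|\lesssim\phi(\gamma)^2\cosh^2R .
\]
As $R\ge10$, these errors add up to $\lesssim\|\phi\|_{Th}^2$ by \eqref{eq:tubes}. This proves Theorem \ref{all}.

For $\phi\in\lh$ we have $P(\phi)=0$, and letting $\tau\to\infty$ gives \eqref{eq:formula}. Finally, $G(\phi)=0$ if $s\ge1/10$, and otherwise $G(\phi)\lesssim\log(1/s)\|\phi\|_{Th}^2$ by \eqref{eq:G}. Since
\[
\log\coth(s/4)\ge\max\{2e^{-s/2},\,\log(4/s)\},
\]
we obtain \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) follows from \eqref{eq:formula} and \eqref{eq:G}, as $\ell_\phi\ge s$.

In (b) we have $\|\phi\|_{Th}\ge1$, so by \eqref{eq:formula} we may assume $G(\phi)\ne0$. Integrality and the first inequality of \eqref{eq:G} give $1/\ell_\phi\lesssim\|\phi\|_{Th}^2$. Insert this into the second inequality and use \eqref{eq:formula}.

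In (c), let $I$ be the level. A loxodromic matrix $g\equiv1\bmod I$ has $0\ne\tr g-2=-\det(g-1)\in I^2$, so $|\tr g-2|\ge N$. Thus $2\cosh(s/2)\ge N-2$, which gives $e^{s/2}\gtrsim N$. Also $s$ has an absolute positive lower bound, because only finitely many algebraic integers of imaginary quadratic fields have absolute value at most $3$. So the coefficient in \eqref{eq:main} is $\lesssim e^{-s/4}\lesssim N^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{closed}]
Again we may assume that $\phi$ is integral and nonzero. Here $\beta=\alpha$, and balls of radius $s/2$ embed. For $\rho\le s/2$, combine \eqref{eq:flux}, \eqref{eq:mean} and Lemma \ref{mono}(a):
\[
\|\alpha\|_{L^2}^4\le a\int_S|\alpha|^2\le\frac a{\nu(\rho)}\int_M|\alpha_y|^2\area(S\cap B(y,\rho))\,dy
\le\frac{\cosh\rho-1}{\nu(\rho)}\cdot\frac{a^2\|\alpha\|_{L^2}^2}{2\sinh^2(s/4)} .
\]
Take $\rho=3/2$, for which $\nu(\rho)>9.58$ and $\cosh\rho-1<1.353$, and use $a\le2\pi\|\phi\|_{Th}$.
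\end{proof}

\section{Sharpness of the Inequalities}\label{sec:sharp}
The upper bounds in Theorem \ref{sharp} follow from \eqref{eq:main}. This section proves the lower bounds.

\subsection{Small systole and Dehn filling}
We adapt the examples of \cite[Theorem 1.4]{BD}, leaving one cusp unfilled. By a theorem of Myers \cite{My}, there is a null-homotopic knot $K\subset T^2\times[0,1]$ whose exterior $X$ is hyperbolic. Choose a basis $e_1,e_2$ of $H_1(T^2;\Z)$, and let $\phi_n\in H^1(X;\Z)$ be the pullback of the class with $\phi_n(e_1)=n$ and $\phi_n(e_2)=1$. It vanishes on the torus around $K$.

Fill the other two boundary tori along $e_1-ne_2$. For large $n$ the result is a one-cusped hyperbolic manifold $M_n$. Its two shortest primitive geodesics are the cores of the fillings, and their lengths are comparable to $n^{-2}$ \cite{ThG,NZ}. The class $\phi_n$ extends to an element of $\lh(M_n)$ which takes the value $\pm1$ on each core.

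The Thurston norm of $\phi_n$ in $X$ is $O(n)$ by the triangle inequality. Capping off a minimizing surface with meridian discs shows that the same holds in $M_n$. By \eqref{eq:G} the norm in $M_n$ is then comparable to $n$. Now \eqref{eq:formula} gives, for large $n$,
\[
\|\phi_n\|_{L^2}^2\gtrsim n^2\log n\gtrsim\|\phi_n\|_{Th}^2\log n .
\]
Since $\sys(M_n)$ is comparable to $n^{-2}$, this proves $F(s)^2\gtrsim\log(1/s)$ for all sufficiently small $s$. It also shows that Corollary \ref{cor}(b) has the optimal order.

\subsection{Large systole and totally geodesic surfaces}
\begin{prop}\label{construction}
Suppose that a closed orientable hyperbolic surface $\Sigma$ of genus $g$ has systole greater than $s$, and let $0<\delta<1$. Then there are a cusped $M$ with $\sys(M)>s$ and a class $\phi\in\lh(M)$ with
\[
\|\phi\|_{Th}\le2g-2,\qquad\|\phi\|_{L^2}^2\ge(1-\delta)\pi(2g-2).
\]
\end{prop}

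\begin{proof}
\emph{Step 1: embedding $\Sigma$.} We use a construction of Brooks \cite{Br}; see also \cite{HP}. The surfaces which carry a circle packing with triangular interstices are dense in moduli space, so we may assume that $\Sigma=H\backslash\mathbb H^2$ carries one. Lift the packing to the upper half-plane, reflect it into the lower half-plane, and add the dual circle through the three corners of each interstice. Remove from $\Hy$ the open half-spaces over all these discs, and divide by $H$.

The result is a finite-volume manifold with corners $Q\supset\Sigma$, with ideal vertices at the points of tangency. Its faces are of two types, and faces sharing an edge have different types and are perpendicular. Doubling along one type and then along the other gives a cusped manifold $X_0$ in which $\Sigma$ is embedded and totally geodesic. Folding $X_0$ onto $Q$ and projecting orthogonally to $\Sigma$ gives a retraction $\varrho:\Gamma_0=\pi_1X_0\to H$.

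\emph{Step 2: removing short geodesics.} The group $\Gamma_0$ is conjugacy separable: any two non-conjugate elements have non-conjugate images in some finite quotient \cite{HWZ}. We combine this with the retraction in a standard way; compare \cite{RZ}. For a finite quotient $q$ of $\Gamma_0$, the subgroup
\[
\Gamma_q=\{\gamma\in\Gamma_0:q(\gamma)=q(\varrho(\gamma))\}
\]
has finite index and contains $H$. These subgroups are closed under finite intersection, and their total intersection is $H$.

Only finitely many conjugacy classes of loxodromic elements $\gamma\in\Gamma_0$ have length at most $s$. No such $\gamma$ is conjugate to $\varrho(\gamma)$, which is trivial or has length greater than $s$. Choose $q$ so that $q(\gamma)$ and $q(\varrho(\gamma))$ are not conjugate for any of these classes. Then $\Gamma_q$ contains no conjugate of any such $\gamma$.

Also, for each $L$, the elements which move the plane of $H$ to within distance $2L$ of itself form finitely many double cosets of $H$. By refining $q$ we can exclude all of them but $H$. Then $\Sigma$ lifts to $\Gamma_q\backslash\Hy$ with an embedded collar of half-width $L$. Fix a cover $X_1$ of this kind with $\sys(X_1)>s$ and with a collar of half-width $s$.

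\emph{Step 3: doubling.} Cut $X_1$ along $\Sigma$, let $N_1$ be a component containing a cusp, and choose a side of $\Sigma$ facing $N_1$. For $p\in\Sigma$, let $\lambda(p)$ be the first time at which the normal geodesic on this side returns to $\Sigma$. As in Basmajian's identity \cite{Ba}, $\lambda$ is finite almost everywhere. Indeed, a ray which stays in $N_1$ lifts to a ray ending in the limit set of $\pi_1N_1$. This group is geometrically finite and is not a lattice, so its limit set has measure zero \cite{Ah}. Choose $L$ so that $\Omega=\{\lambda<L\}$ has area at least $(1-\delta)2\pi(2g-2)$.

By Step 2 there is a finite cover $X_2\to X_1$ to which $\Sigma$ lifts with an embedded collar of half-width $L$. Cut $X_2$ along the \emph{full} preimage of $\Sigma$, and let $N_2$ be the component on the chosen side of the distinguished lift, which we still call $\Sigma$. It is a finite cover of $N_1$. Let $M$ be the double of $N_2$ along its whole boundary, and let $\phi$ be dual to $\Sigma$. Then $M$ is cusped, $\phi\in\lh(M)$, and $\|\phi\|_{Th}\le2g-2$.

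A closed geodesic of $M$ which lies in one copy of $N_2$ projects to a closed geodesic of $X_1$. Any other closed geodesic contains an arc which projects to a geodesic arc of $X_1$ leaving $\Sigma$ and returning to it. Such an arc has length at least $2s$. Hence $\sys(M)>s$.

\emph{Step 4: the norm.} For $p\in\Omega$, the normal segment of length $\lambda(p)$ lifts into the collar in $X_2$. These segments are therefore disjoint in $N_2$, and they end on $\partial N_2\setminus\Sigma$. The double of each is a loop in $M$ which crosses $\Sigma$ exactly once. Let $\alpha$ be the harmonic representative of $\phi$, and parametrize the loop by signed arclength $v$ from $p$. Then
\[
1\le\Bigl(\int_{-\lambda(p)}^{\lambda(p)}|\alpha|\,dv\Bigr)^2\le\int_{\R}\frac{dv}{\cosh^2v}\int_{-\lambda(p)}^{\lambda(p)}|\alpha|^2\cosh^2v\,dv .
\]
The first factor on the right is $2$, and $\cosh^2v\,dv\,dp$ is the volume form in these coordinates. Integrating over $\Omega$ gives $\|\alpha\|_{L^2}^2\ge\area(\Omega)/2$, as required.
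\end{proof}

\begin{proof}[End of the proof of Theorem \ref{sharp}]
Letting $\delta\to0$ in Proposition \ref{construction} gives \eqref{eq:transfer}. For every large prime $p$, Buser and Sarnak \cite{BS} construct a closed orientable hyperbolic surface of genus $O(p^3)$ and systole at least $4\log p-O(1)$. By Bertrand's postulate, for every $s>0$ there is thus a surface of systole greater than $s$ and genus $\lesssim e^{3s/4}$. So $F(s)\gtrsim e^{-3s/8}$ for all $s>0$. In particular $F\gtrsim1$ on $(0,1/2]$, which extends the lower bound of the previous subsection to this whole interval.
\end{proof}

Let $g(s)$ be the least genus of a closed orientable hyperbolic surface with systole greater than $s$. We have shown that $F(s)^2\gtrsim1/g(s)$.

\begin{question}
Is $F(s)^2\lesssim1/g(s)$ for $s\ge1$?
\end{question}

\begin{thebibliography}{99}
\bibitem{AR} C. Adams and A. Reid, \emph{Systoles of hyperbolic $3$-manifolds}, Math. Proc. Cambridge Philos. Soc. 128 (2000).
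\bibitem{Ah} L. Ahlfors, \emph{Fundamental polyhedrons and limit point sets of Kleinian groups}, Proc. Nat. Acad. Sci. USA 55 (1966).
\bibitem{An} M. Anderson, \emph{Complete minimal varieties in hyperbolic space}, Invent. Math. 69 (1982).
\bibitem{Ba} A. Basmajian, \emph{The orthogonal spectrum of a hyperbolic manifold}, Amer. J. Math. 115 (1993).
\bibitem{BSV} N. Bergeron, M. H. \c{S}eng\"un and A. Venkatesh, \emph{Torsion homology growth and cycle complexity of arithmetic manifolds}, Duke Math. J. 165 (2016).
\bibitem{BD} J. Brock and N. Dunfield, \emph{Norms on the cohomology of hyperbolic $3$-manifolds}, Invent. Math. 210 (2017).
\bibitem{Br} R. Brooks, \emph{Circle packings and co-compact extensions of Kleinian groups}, Invent. Math. 86 (1986).
\bibitem{BS} P. Buser and P. Sarnak, \emph{On the period matrix of a Riemann surface of large genus}, Invent. Math. 117 (1994).
\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
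\bibitem{FPS} D. Futer, J. Purcell and S. Schleimer, \emph{Effective distance between nested Margulis tubes}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem{HWZ} E. Hamilton, H. Wilton and P. Zalesskii, \emph{Separability of double cosets and conjugacy classes in $3$-manifold groups}, J. London Math. Soc. 87 (2013).
\bibitem{Han} X. H. Han, \emph{Harmonic forms, minimal surfaces and norms on cohomology of hyperbolic $3$-manifolds}, arXiv:2011.14457.
\bibitem{Han2} X. H. Han, \emph{Thurston norms, $L^2$-norms, geodesic laminations, and Lipschitz maps}, arXiv:2310.18093.
\bibitem{HP} N. Hoffman and J. Purcell, \emph{Geometry of planar surfaces and exceptional fillings}, arXiv:1504.01471.
\bibitem{La} M. Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. 140 (2000).
\bibitem{MP} R. Mazzeo and R. Phillips, \emph{Hodge theory on hyperbolic manifolds}, Duke Math. J. 60 (1990).
\bibitem{Me} R. Meyerhoff, \emph{A lower bound for the volume of hyperbolic $3$-manifolds}, Canad. J. Math. 39 (1987).
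\bibitem{My} R. Myers, \emph{Excellent $1$-manifolds in compact $3$-manifolds}, Topology Appl. 49 (1993).
\bibitem{NZ} W. Neumann and D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology 24 (1985).
\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Conjugacy distinguished subgroups}, J. Group Theory 19 (2016).
\bibitem{Ru} C. G. Rudd, \emph{Stretch laminations and hyperbolic Dehn surgery}, arXiv:2308.16850.
\bibitem{ThG} W. Thurston, \emph{The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, 1979.
\bibitem{ThN} W. Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339.
\bibitem{Zu} S. Zucker, \emph{$L_2$ cohomology of warped products and arithmetic groups}, Invent. Math. 70 (1982).
\end{thebibliography}

\end{document}
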